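\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator*{\slim}{s-lim}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}[rem]{Theorem}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{lem}[rem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\DL}{\Delta_{\textnormal D}}

\title{A short proof of sharp Gaussian upper bounds for \\ Schrödinger semigroups on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2022, P.~Holst and H.~Vogt obtained a Gaussian upper bound, with a polynomial correction factor, for Schrödinger semigroups on the half-line whose potential satisfies $\int_0^\infty x|V(x)|\,dx\leqslant\alpha<1$. We give a short elementary proof of a stronger result: the kernel is at most $(1-\alpha)^{-2}$ times the Dirichlet heat kernel. This constant is optimal. The proof uses only the Dyson--Phillips series and one convolution inequality.
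\end{abstract}

\section{Introduction}\label{sec-intro}

The subject of this note is the kernel estimate of Holst and Vogt \cite[Thm.~1.1]{HoVo22} for Schrödinger semigroups on $(0,\infty)$. We derive it, in an improved form, by summing the perturbation series.

Let $\DL$ be the Dirichlet Laplacian in $L_2(0,\infty)$, with real or complex scalars. It generates a contractive $C_0$-semigroup $T$. With
\[
p_t(r):=(4\pi t)^{-1/2}e^{-r^2/4t}\qquad(t>0,\ r\geqslant0),
\]
the integral kernel of $T(t)$ is
\begin{equation}\label{free-kernel}
k_t(x,y)=p_t(|x-y|)-p_t(x+y)=\bigl(1-e^{-xy/t}\bigr)\,p_t(|x-y|).
\end{equation}
As in \cite{HoVo22}, $T_V$ denotes the semigroup associated with $\DL-V$. Its definition, and that of $T$-admissibility, are given in Subsection~\ref{sec-admis}. We prove the following.

\begin{thm}\label{thm-main}
Let $\alpha\in(0,1)$, and let $V\colon(0,\infty)\to\R$ be a measurable function with
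\begin{equation}\label{int-cond}
\int_0^\infty x|V(x)|\,dx\leqslant\alpha.
\end{equation}
Then $V$ is $T$-admissible, and each $T_V(t)$, $t>0$, is an integral operator with a bounded kernel $k_t^V$ satisfying
\begin{equation}\label{main-est}
0\leqslant k_t^V(x,y)\leqslant\frac{k_t(x,y)}{(1-\alpha)^2}\qquad(\text{a.e. }x,y>0).
\end{equation}
\end{thm}

The upper bound in \cite[Thm.~1.1]{HoVo22}, under the same hypothesis, reads
\begin{equation}\label{HV-est}
k_t^V(x,y)\leqslant c\left(1\wedge\left(\frac{xy}{t}\Bigl(1+\frac{(x-y)^2}{4t}\Bigr)^{3\alpha/4}\right)\right)t^{-1/2}e^{-(x-y)^2/4t}.
\end{equation}
Since $1-e^{-xy/t}\leqslant1\wedge\frac{xy}{t}$, our estimate \eqref{main-est} implies \eqref{HV-est} with $c=(4\pi)^{-1/2}(1-\alpha)^{-2}$, even if the exponent $3\alpha/4$ is replaced by $0$. Whether the correction factor can be dropped was left open in \cite{HoVo22}. Proposition~\ref{prop-optimal} shows that the constant in \eqref{main-est} cannot be improved.

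The proof in \cite{HoVo22} treats the two terms of the minimum in \eqref{HV-est} separately. It combines three weighted $L_1$-estimates with interpolation for admissible potentials, an extrapolation theorem for weighted ultracontractivity, and Davies' trick. None of these is needed below.

The model for \cite{HoVo22} was the theorem of Liskevich and Semenov \cite{LiSe98} that a Schrödinger kernel on $\R^3$ is comparable to the Gaussian if the Newtonian potential of $|V|$ has supremum less than $1$; see also \cite[Sec.~1.1]{BDS19}. The two settings are in fact directly related. The half-line problem is the radial part of the problem on $\R^3$, and for radial potentials that supremum is the integral in \eqref{int-cond}. Thus \eqref{main-est}, with some constant, can also be deduced from \cite{LiSe98} by averaging over spheres. This only moves the work to $\R^3$, and we use no three-dimensional result. Spherical averaging is, however, the origin of formula \eqref{angle} below.

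\smallskip

We now describe the proof. A standard way to estimate a perturbation series is to iterate a `3G inequality'; see \cite{Zha03}, \cite{BHJ08}. Here it would read
\begin{equation}\label{plain-3G}
\int_0^t k_{t-s}(x,z)\,k_s(z,y)\,ds\leqslant Cz\,k_t(x,y).
\end{equation}
The best constant is $C=2$ (Remark~\ref{rem-two}), so iteration only covers $\alpha<\frac12$. Our observation is that the kernel $t\,k_t$ does better:
\begin{equation}\label{weighted-3G}
\int_0^t k_{t-s}(x,z)\,s\,k_s(z,y)\,ds\leqslant z\,t\,k_t(x,y).
\end{equation}
In the $n$-th term of the series, the time $t$ is a sum of $n+1$ time increments. Multiplying the term by $t$ therefore splits it into $n+1$ pieces, and \eqref{weighted-3G} bounds each piece by $\alpha^n\,t\,k_t$. It remains to sum $\sum_{n\geqslant0}(n+1)\alpha^n=(1-\alpha)^{-2}$. The estimates are proved in Section~\ref{sec-conv}, and the series is summed in Section~\ref{sec-series}.

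Two ingredients have close precedents. Splitting the $n$-th term into $n+1$ pieces, each controlled by the $n$-th power of a global Kato norm, is the mechanism of the dispersive estimate of Rodnianski and Schlag on $\R^3$ \cite[Sec.~2]{RoSc04}. Identity \eqref{shift} is a time-dependent form of the representation of the Dirichlet Green function used by Simon in \cite[(2.14)]{Sim99}. We are not aware of an earlier occurrence of \eqref{weighted-3G} or of the optimal constant.

\medskip

\emph{Notation.}
The symbols $\wedge$ and $\vee$ stand for minimum and maximum. We put $q_t(x,y):=t\,k_t(x,y)$. If the index $t$ is omitted, as in $p(r)$, $k(x,y)$, $q(x,y)$, we mean the corresponding function of $t\in(0,\infty)$. For measurable $f,g\colon(0,\infty)\to[0,\infty]$ we write $(f*g)(t):=\int_0^tf(t-s)g(s)\,ds$. This product is commutative, associative and monotone in each factor.

\section{Convolution estimates for the Dirichlet heat kernel}\label{sec-conv}

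In this section we prove \eqref{weighted-3G} and then iterate it. We need the classical Laplace transform
\begin{equation}\label{laplace}
\int_0^\infty e^{-\kappa^2t}p_t(r)\,dt=\frac{e^{-\kappa r}}{2\kappa}\qquad(\kappa>0,\ r\geqslant0),
\end{equation}
which is the formula for the resolvent kernel of the Laplacian on $\R$.

\begin{lem}\label{lem-3G}
For all $x,y,z>0$ one has
\[
k(x,z)*q(z,y)\leqslant z\,q(x,y),\qquad q(x,z)*k(z,y)\leqslant z\,q(x,y).
\]
\end{lem}

\begin{proof}
The kernels $k_t$ and $q_t$ are symmetric, so it suffices to prove the first inequality.

(i) Since $|x-e^{i\theta}y|^2=x^2+y^2-2xy\cos\theta$, the derivative of $\theta\mapsto p_t(|x-e^{i\theta}y|)$ is $-\frac{xy}{2t}\,p_t(|x-e^{i\theta}y|)\sin\theta$. Integration over $(0,\pi)$ gives
\begin{equation}\label{angle}
q_t(x,y)=\frac{xy}{2}\int_0^\pi p_t\bigl(|x-e^{i\theta}y|\bigr)\sin\theta\,d\theta.
\end{equation}

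(ii) For $\rho\geqslant0$ and $t>0$ we have
\begin{equation}\label{shift}
\bigl(k(x,z)*p(\rho)\bigr)(t)=\frac12\int_{|x-z|}^{x+z}p_t(r+\rho)\,dr.
\end{equation}
Indeed, both sides are continuous in $t$ (on the left, substitute $s=t\sigma$ and use dominated convergence). By \eqref{laplace}, both have the Laplace transform
\[
\bigl(e^{-\kappa|x-z|}-e^{-\kappa(x+z)}\bigr)\frac{e^{-\kappa\rho}}{4\kappa^2}
\]
at $\kappa^2$, for every $\kappa>0$. Hence they coincide. The interval in \eqref{shift} has length at most $2x$, and $p_t$ is decreasing, so
\[
k(x,z)*p(\rho)\leqslant x\,p(|x-z|+\rho).
\]

(iii) We insert \eqref{angle} for $q(z,y)$ and apply (ii) with $\rho=|z-e^{i\theta}y|$. The triangle inequality in $\C$ then yields
\begin{align*}
k(x,z)*q(z,y)&\leqslant\frac{xyz}{2}\int_0^\pi p\bigl(|x-z|+|z-e^{i\theta}y|\bigr)\sin\theta\,d\theta\\
&\leqslant\frac{xyz}{2}\int_0^\pi p\bigl(|x-e^{i\theta}y|\bigr)\sin\theta\,d\theta=z\,q(x,y).\qedhere
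\end{align*}
\end{proof}

For $n\geqslant0$ and $z_0,\dots,z_{n+1}>0$ we define
\[
K_t(z_0,\dots,z_{n+1}):=\bigl(k(z_0,z_1)*k(z_1,z_2)*\dots*k(z_n,z_{n+1})\bigr)(t)\qquad(t>0).
\]

\begin{lem}\label{lem-chain}
One has $K_t(z_0,\dots,z_{n+1})\leqslant(n+1)\,z_1\cdots z_n\,k_t(z_0,z_{n+1})$.
\end{lem}

\begin{proof}
The time variables of the $n+1$ factors in the convolution add up to $t$. Therefore
\begin{equation}\label{leibniz}
t\,K_t(z_0,\dots,z_{n+1})=\sum_{j=0}^n\bigl(k(z_0,z_1)*\dots*q(z_j,z_{j+1})*\dots*k(z_n,z_{n+1})\bigr)(t),
\end{equation}
where in the $j$-th summand only the factor $k(z_j,z_{j+1})$ is replaced by $q(z_j,z_{j+1})$. By Lemma~\ref{lem-3G}, the factor $q$ absorbs its neighbours one at a time. Those on the left contribute $z_j,\dots,z_1$, and those on the right contribute $z_{j+1},\dots,z_n$. So each summand is at most $z_1\cdots z_n\,q_t(z_0,z_{n+1})$. Now divide by $t$.
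\end{proof}

\section{Kernel estimates via the Dyson--Phillips series}\label{sec-series}

After fixing the definitions in Subsection~\ref{sec-admis}, we deduce Theorem~\ref{thm-main} from Lemma~\ref{lem-chain} in Subsection~\ref{sec-proof}. Subsection~\ref{sec-optimal} is a complement and is not needed for the proof.

\subsection{Bounded and admissible potentials}\label{sec-admis}

For $V\in L_\infty(0,\infty)$, let $T_V$ be the $C_0$-semigroup generated by $\DL-V$. It is given by the Dyson--Phillips series \cite[Thm.~III.1.10]{EnNa00}
\begin{equation}\label{dyson}
T_V(t)=\sum_{n=0}^\infty S_n(t),\qquad S_0:=T,\qquad S_{n+1}(t)f:=-\int_0^tT(t-s)VS_n(s)f\,ds,
\end{equation}
which converges in operator norm. If $V\leqslant0$, then all its terms are positive operators. Since $T_V(t)=e^{-Mt}T_{V-M}(t)$ with $M:=\|V\|_\infty$, it follows that $T_V$ is positive for every bounded real-valued $V$.

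For unbounded potentials we use Voigt's definitions \cite{Vo86}, \cite{Vo88}, as in \cite{HoVo22}. Let $V\colon(0,\infty)\to\R$ be measurable, and put $V_m:=(V\wedge m)\vee(-m)$ for $m\in\N$. If $V$ has only one sign, it is called \emph{$T$-admissible} if the limits
\begin{equation}\label{def-TV}
T_V(t):=\slim_{m\to\infty}T_{V_m}(t)\qquad(t\geqslant0)
\end{equation}
exist and form a $C_0$-semigroup. A general $V$ is called $T$-admissible if $V^+$ and $-V^-$ are, and $T_V$ is then again defined by \eqref{def-TV}.

\subsection{Summation of the series}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i) For $V$ satisfying \eqref{int-cond} and $t,x,y>0$ we define
\begin{equation}\label{series}
k_t^V(x,y):=\sum_{n=0}^\infty(-1)^n\int_{(0,\infty)^n}K_t(x,z_1,\dots,z_n,y)\,V(z_1)\cdots V(z_n)\,dz,
\end{equation}
the term for $n=0$ being $k_t(x,y)$. By Lemma~\ref{lem-chain}, the $n$-th integral converges absolutely and has modulus at most $(n+1)\alpha^nk_t(x,y)$. Consequently
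\[
|k_t^V|\leqslant\sum_{n=0}^\infty(n+1)\alpha^nk_t=(1-\alpha)^{-2}k_t.
\]
In particular, $k_t^V$ is bounded. A kernel of modulus at most $Ck_t$ defines an operator of norm at most $C$ on $L_2(0,\infty)$, because $\|T(t)\|\leqslant1$. Thus $k_t^V$ is the kernel of a bounded operator $U(t)$, and the series of operators corresponding to \eqref{series} converges to $U(t)$ in norm. We put $U(0):=I$.

If $V$ is bounded, then induction and Fubini's theorem show that the $n$-th term of \eqref{series} is the kernel of $S_n(t)$ in \eqref{dyson}. So in this case $U=T_V$, and hence $k_t^V\geqslant0$ a.e.

(ii) For general $V$, let $a:=\int_0^\infty x|V(x)|\,dx$ and $a_m:=\int_0^\infty x|V_m(x)|\,dx$. Then $a_m\uparrow a\leqslant\alpha$. As $V_m$ has the same sign as $V$ and $|V_m|\leqslant|V|$, we have
\[
\Bigl|\prod_{i=1}^nV(z_i)-\prod_{i=1}^nV_m(z_i)\Bigr|=\prod_{i=1}^n|V(z_i)|-\prod_{i=1}^n|V_m(z_i)|.
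\]
Using Lemma~\ref{lem-chain} once more, we obtain
\[
|k_t^V-k_t^{V_m}|\leqslant\sum_{n=0}^\infty(n+1)(a^n-a_m^n)\,k_t=\varepsilon_mk_t,
\]
where $\varepsilon_m:=(1-a)^{-2}-(1-a_m)^{-2}\to0$. By (i), applied to $V_m$, it follows that $k_t^V\geqslant0$ a.e.\ and that
\[
\sup_{t\geqslant0}\|U(t)-T_{V_m}(t)\|\leqslant\varepsilon_m\to0.
\]
The semigroup law and strong continuity pass to this uniform limit. Hence the limits \eqref{def-TV} exist and form the $C_0$-semigroup $U$.

The same conclusion holds for $V^+$ and $-V^-$, which also satisfy \eqref{int-cond}. Therefore $V$ is $T$-admissible and $T_V=U$, and \eqref{main-est} is proved.
\end{proof}

\subsection{Optimality of the constant}\label{sec-optimal}

The constant $(1-\alpha)^{-2}$ is approached for large times by negative potentials concentrated near a point.

\begin{prop}\label{prop-optimal}
Let $\alpha\in(0,1)$ and $C>0$. Suppose that $k_t^V\leqslant Ck_t$ a.e., for all $t>0$ and all $V$ satisfying \eqref{int-cond}. Then $C\geqslant(1-\alpha)^{-2}$.
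\end{prop}

\begin{proof}
Let $u,v>0$. By \eqref{free-kernel}, $\sqrt{4\pi t}\,q_{t-s}(u,v)\to uv$ as $t\to\infty$, for each fixed $s\geqslant0$. Letting $\kappa\to0$ in the Laplace transform of $k(u,v)$ gives $\int_0^\infty k_s(u,v)\,ds=u\wedge v$. Hence Fatou's lemma, applied to \eqref{leibniz}, yields
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\frac{K_t(z_0,\dots,z_{n+1})}{k_t(z_0,z_{n+1})}\geqslant\frac1{z_0z_{n+1}}\sum_{j=0}^nz_jz_{j+1}\prod_{\substack{0\leqslant i\leqslant n\\ i\neq j}}(z_i\wedge z_{i+1}).
\end{equation}
If $z_0,z_{n+1}\leqslant1\leqslant z_1,\dots,z_n$, then the right-hand side is at least $n+1$.

Now let $b>1$, and let $V$ be the negative multiple of $\ind_{(1,b)}$ for which equality holds in \eqref{int-cond}. Then $\int_0^\infty|V(x)|\,dx\geqslant\alpha/b$, and all terms in \eqref{series} are nonnegative. Another application of Fatou's lemma shows that
\[
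C\geqslant\liminf_{\N\ni t\to\infty}\frac{k_t^V(x,y)}{k_t(x,y)}\geqslant\sum_{n=0}^\infty(n+1)(\alpha/b)^n=(1-\alpha/b)^{-2}
\]
for a.e.\ $x,y\in(0,1)$. The assertion follows as $b\to1$.
\end{proof}

\begin{rem}\label{rem-two}
Lemma~\ref{lem-chain} with $n=1$ gives \eqref{plain-3G} with $C=2$. For $n=1$ and $z_0,z_2\leqslant z_1$, the right-hand side of \eqref{liminf} equals $2z_1$, so no smaller constant is possible. It is thus the passage from $k_t$ to $t\,k_t$ that makes the whole range $\alpha<1$ accessible.
\end{rem}

\end{document}
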